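\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Functoriality of the universal enveloping for $L_\infty$-algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baranovsky's universal enveloping $U(L)$ of an $L_\infty$-algebra
respects a composition of two $L_\infty$-morphisms if one of them is
strict. We determine how far this can be improved. Let $I$ be a small
category with a subcategory $J$. In characteristic zero, $U$ can be made
a functor on every $I$-diagram which is strict on $J$, compatibly with
the coproduct and the antipode, if and only if $I$ is hereditary relative
to $J$. We also treat an arbitrary commutative ground ring $k$. There all
actions of a group by $L_\infty$-automorphisms extend to the universal
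enveloping if and only if the group has cohomological dimension at most
one over $k$.
\end{abstract}

\section{Introduction}

This article is concerned with the question of when the universal
enveloping of an $L_\infty$-algebra is a functor. Over a field of
characteristic zero Baranovsky \cite{Ba} attached to every
$L_\infty$-algebra $L$ an $A_\infty$-structure $U(L)$ on $Sym^*(L)$, and
to every $L_\infty$-morphism $\phi$ an $A_\infty$-morphism $U(\phi)$. His
main result, Theorem 2 in \textit{loc. cit.}, lists the properties which
$U(L)$ shares with the classical enveloping algebra. One of them is
incomplete: the identity $U(\psi\phi)=U(\psi)U(\phi)$ is established only
when $\phi$ or $\psi$ is strict. Whether it can be arranged in general is
one of the questions which close that paper.

Since then Moreno-Fern\'andez \cite{MF} has given a second construction of
$U(L)$, and Getzler \cite{Ge} has made the contracting homotopy of
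\cite{Ba} explicit. Khoroshkin and Tamaroff \cite{KT} compared these
algebras with the enveloping of Lada and Markl \cite{LM}. They also obtained
functoriality up to homotopy by extending morphisms along the embedding
$C(L)\to BU(L)$ of the Chevalley-Eilenberg coalgebra into the bar
construction. These papers work in characteristic zero and do not provide
equalities between compositions of non-strict morphisms.

We find all shapes of diagrams on which such equalities can be achieved.
Let $I$ be a small category and $J$ a subcategory containing all
objects. Call the pair \textit{hereditary} if the relative groups
$Ext^2_{I,J}$ vanish. Our main result, Theorem 4, says that for a
hereditary pair and any $I$-diagram which is strict on $J$, the morphisms
$U(\phi)$ can be changed by homotopies so that they compose exactly.
The algebras $U(L)$, the first components $U(\phi)_1$ and the values on $J$
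stay the same, and the coproduct and the antipode become natural.
Conversely, for every other pair there is a diagram of abelian
$L_\infty$-algebras on which no such change is possible. For example,
every action of a finite group or of $SL_2(\mathbb{Z})$ by
$L_\infty$-automorphisms extends to $U(L)$, while some actions of
$\mathbb{Z}^2$ and some commutative squares do not.

We also remove the restriction on the characteristic. In Theorem 3 we
construct $U(L)$ over any commutative ring, and identify $U(L\oplus L')$ up
to isomorphism with the Saneblidze-Umble tensor product, a comparison
asked for in \cite{Ba}. Theorem 5 is the functoriality criterion
over a ring, for trivial $J$. Theorem 6 shows that functoriality for all
\textit{strict} morphisms holds precisely over $\mathbb{Q}$-algebras.

Several ingredients are borrowed. The notion of extension is a filtered
form of the one in \cite{KT}. The induction on weight follows the proofs of the
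PBW theorem in \cite{BG} and \cite{PP}. We claim no novelty for the
bare existence of $U(L)$ over a field, see also \cite{Br} for related
constructions in arbitrary characteristic. That second cohomology
obstructs the splitting of a linear extension of categories is classical,
cf. \cite{BW}. Our converse uses quadratic relations of the same kind as
Kapranov's obstruction to noncommutative thickenings, Section 4.5 in
\cite{Ka}. Heredity appears as a criterion in a different problem, on
diagrams of rational spaces, in \cite{Go}.

The theorems are proved in Section 2, except for two auxiliary statements on
bar constructions which occupy Section 3. Section 4 lists what remains
open. The appendix recalls Koszulness and relative cohomology.

\section{The Universal Enveloping}

\subsection{Weights and suspensions}

Let $k$ be a nonzero commutative ring. The letters $L,L',L''$ denote
complexes of projective $k$-modules. Differentials have degree $+1$,
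the suspension $s$ has degree $-1$, and signs follow the Koszul rule.
In the graded symmetric algebra $Sym^*(L)$ odd elements have square zero.
Coalgebras have no counit. All $A_\infty$-algebras are augmented and
strictly unital, and their morphisms are the DG coalgebra morphisms of
reduced bar constructions.

Consider the tensor coalgebra
$$
B(L)=\bigoplus_{r\geq 1}\big(sSym^{\geq 1}(L)\big)^{\otimes r}.
$$
A word $[a_1|\ldots|a_r]$ with $a_j\in Sym^{n_j}(L)$ has \textit{length} $r$
and \textit{weight} $\sum n_j$. Let $B_n(L)$ be the part of weight $n$,
let $\pi$ be the projection onto length one, and put
$$
F_n(L)=\bigoplus_{m\leq n}B_m(L),\qquad
E_n(L)=\bigoplus_{1\leq m<n}sSym^m(L).
$$
A map \textit{lowers weight} if it sends each $F_n$ to $F_{n-1}$. The bar
differential of the DG algebra $Sym^*(L)$ is $d^\circ=\ell+\mu$, where $\ell$
comes from the differential of $L$ and $\mu$ from the product.

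Let $\Gamma_n(L)$ be the kernel of $\mu$ on $(sL)^{\otimes n}\subset B_n(L)$.
Then $\Gamma(L)=\bigoplus\Gamma_n(L)$ is the divided power coalgebra of $sL$.
It consists of all graded symmetric tensors if $2$ is invertible, or if
$sL$ is even. An \textit{$L_\infty$-structure} on $L$ is a degree one
coderivation $\delta$ of $\Gamma(L)$ with $\delta^2=0$ which equals $\ell$
on $sL$. Its components are $c_n=\pi\delta|_{\Gamma_n}$, and we write
$C(L)=(\Gamma(L),\delta)$. In characteristic zero this is the usual
definition.

An \textit{$L_\infty$-morphism} is a DG coalgebra morphism
$\phi:C(L)\to C(L')$. It has components $\phi_n=\pi\phi|_{\Gamma_n}$ and is
\textit{strict} if $\phi_n=0$ for $n\geq2$. We denote by
$\phi^\circ:B(L)\to B(L')$ the map which applies $Sym(\phi_1)$ to each letter.

Given coalgebra morphisms $f,g$, an \textit{$(f,g)$-coderivation} is a
map $e$ with $\Delta_B e=(f\otimes e+e\otimes g)\Delta_B$, where $\Delta_B$ is
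deconcatenation. An \textit{$A_\infty$-homotopy} is an
$(f,g)$-coderivation $H$ of degree $-1$ with $f-g=dH+Hd$. Morphisms and
coderivations from a subcoalgebra of $B(L)$ to $B(L')$ are determined by
their compositions with $\pi$, which can be prescribed arbitrarily. We will
often use the following remark.

\medskip\noindent
$(*)$ \textit{Let $f,g:F_n(L)\to B(L')$ be coalgebra morphisms. Let
$e:F_n(L)\to B(L')$ lower weight and vanish on $F_{n-1}$. Then $e$ is an
$(f,g)$-coderivation if and only if it takes values in $E_n(L')$. If $e$ has
degree zero, this is also equivalent to $f+e$ being a coalgebra morphism.}

\medskip\noindent
Indeed, $\Delta_BF_n\subset F_{n-1}\otimes F_{n-1}$, so each condition says
that the values of $e$ are primitive.

\subsection{Universal enveloping: definition and the general plan.}

Since the morphisms $U(\phi)$ will have to be modified, we describe them
by their properties.

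\bigskip\noindent
\textbf{Definition.}
\begin{enumerate}
\item An \textit{enveloping} $U(L)$ of an $L_\infty$-algebra $L$ is an
$A_\infty$-structure on $Sym^*(L)$ with bar construction
$BU(L)=(B(L),d)$, such that $d-d^\circ$ lowers weight and $d=\delta$ on
$\Gamma(L)$.
\item An \textit{extension} of $\phi:C(L)\to C(L')$ is an
$A_\infty$-morphism $f:BU(L)\to BU(L')$ such that $f-\phi^\circ$ lowers
weight and $f=\phi$ on $\Gamma(L)$. An \textit{extension of order $n$} is a
DG coalgebra morphism with these properties defined only on $F_n(L)$.
\end{enumerate}
The first condition in (i) is the PBW property. The second says that the
antisymmetrized products on $L$ are the given brackets.

When $k\supset\mathbb{Q}$ we can impose one more condition. Let
$\overline{\Delta}$ be the reduced standard coproduct of $Sym^*(L)$. For
$n\geq 2$ let $W_n(L)\subset B_n(L)$ be spanned by the elements
$$
[a]\quad\textrm{and}\quad (s\otimes s)\overline{\Delta}(a),
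\qquad a\in Sym^n(L).
$$
An enveloping is \textit{normalized} if $d=d^\circ$ on all $W_n$. An
extension is \textit{normalized} if $f=\phi^\circ$ on all $W_n$ in its domain.
Its first component is then $Sym(\phi_1)$. We check in Proposition 7 that the
algebra $U(L)$ of \cite{Ba} is a normalized enveloping and that $U(\phi)$ is an
extension of $\phi$.

Envelopings and extensions will be built one weight at a time, by means
of the following result. Its proof is postponed to Section 3.

\begin{theorem}
Let $n\geq 2$. Put $D_n=\Gamma_n(L)$; if $k\supset\mathbb{Q}$ we also allow
$D_n=\Gamma_n(L)\oplus W_n(L)$. Then $D_n$ is a subcomplex of
$(B_n(L),d^\circ)$, and as a graded module it has a complement which is
graded by length. The quotient $Q_n(L)=B_n(L)/D_n$ has a homotopy $h$ which
strictly increases length and satisfies
$$
d^\circ h+hd^\circ=1.
$$
If $k\supset\mathbb{Q}$, the complement and $h$ can be chosen naturally
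with respect to all morphisms of complexes $L\to L'$.
\end{theorem}
We fix such choices, natural ones if $k\supset\mathbb{Q}$. The larger $D_n$ is
used when dealing with normalized extensions and the smaller one otherwise.
Let $pr:B_n\to\Gamma_n$ be the projection which kills the complement, and also
$W_n$ in the normalized case. For any enveloping, normalized in that case,
$Q_n$ is the quotient complex $F_n/(F_{n-1}+D_n)$. Thus maps out of $Q_n$ can be
viewed as maps out of $F_n$.

\subsection{Universal enveloping: construction over a ring.}

\begin{lemma}
Let $\phi:C(L)\to C(L')$ and $\psi:C(L')\to C(L'')$ be
$L_\infty$-morphisms, fix envelopings, and let $n\geq2$. Denote by
$K_n(L,L')$ the module of chain maps $Q_n(L)\to E_n(L')$.
\begin{enumerate}
\item Every extension $f$ of $\phi$ of order $n-1$ has a prolongation
$\widehat{f}$ to an extension of order $n$. The set of all prolongations is
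$\widehat f+K_n(L,L')$.
\item If $f,g$ are extensions of order $n$ of $\phi,\psi$, and
$\lambda\in K_n(L,L')$, $\kappa\in K_n(L',L'')$, then
$$
(g+\kappa)(f+\lambda)=gf+\kappa\phi^\circ+g\lambda.
$$
\item If $k\supset\mathbb{Q}$, the operation $f\mapsto\widehat f$ can be
chosen to commute with composition, on either side, with $\chi^\circ$, for
every strict $\chi$ such that $\chi^\circ$ commutes with $d$.
\end{enumerate}
The same holds for normalized extensions between normalized envelopings.
\end{lemma}
\textit{Proof.} Prolong $f$ to a coalgebra morphism $f'$ on $F_n$ by
setting $\pi f'=\pi\phi^\circ+\phi_n\,pr$ on $B_n$. Then $f'-\phi^\circ$
lowers weight. On the subcoalgebra $\Gamma\cap F_n$ we have $\pi f'=\pi\phi$,
hence $f'=\phi$. In the normalized case also $f'=\phi^\circ$ on $W_n$. Indeed,
$\pi f'=\pi\phi^\circ$ there, the words involved have length at most two,
and $f=\phi^\circ$ on single letters of weight less than $n$.

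It follows that the $(f',f')$-coderivation $e=df'-f'd$ vanishes on
$F_{n-1}+D_n$. It lowers weight because $\phi^\circ$ commutes with
$d^\circ$. By $(*)$ it is a map $Q_n(L)\to E_n(L')$, and $de=-ed^\circ$.
Therefore $d(eh)-(eh)d^\circ=-e$. So
$$
\widehat f=f'+eh
$$
is a chain map, and it is a coalgebra morphism by $(*)$. The description of
all prolongations also follows from $(*)$. This proves (i).

For (ii) note that $\kappa$ kills $F_{n-1}$, which contains the images of
$\lambda$ and $f-\phi^\circ$. Part (iii) holds since $pr$ and $h$ are
natural. $\square$

\bigskip
A \textit{diagonal} is a morphism of nonsymmetric DG operads
$\nabla:A_\infty\to A_\infty\otimes A_\infty$ with
$\nabla(m_2)=m_2\otimes m_2$. Examples are constructed in \cite{SU} and
\cite{MS}. We write $U(L)\otimes_\nabla U(L')$ for the resulting
structure on the augmentation ideal of $U(L)\otimes U(L')$, with a strict
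unit adjoined.

\begin{theorem} Let $k$ be any commutative ring.
\begin{enumerate}
\item Every $L_\infty$-algebra has an enveloping. If $c_n=0$ for
$n\geq3$, it can be chosen to be a DG algebra, and is then isomorphic to the
classical enveloping algebra.
\item For any choice of envelopings, every $L_\infty$-morphism has an
extension, unique up to $A_\infty$-homotopy. Any two envelopings of $L$ are
isomorphic by an extension of the identity.
\item The map of cobar constructions $\Omega C(L)\to\Omega BU(L)$ is a
quasi-isomorphism.
\item For every diagonal $\nabla$, the algebra $U(L)\otimes_\nabla U(L')$ is an
enveloping of $L\oplus L'$. In particular it is isomorphic to $U(L\oplus L')$.
\end{enumerate}
\end{theorem}
\textit{Proof of (i).} Start with $d=\ell$ on $F_1$ and suppose that $d$ is
constructed on $F_{n-1}$. Prolong it to a coderivation of $F_n$ by
$\pi d=\pi d^\circ+c_n\,pr$ on $B_n$. Then $d=\delta$ on $\Gamma\cap F_n$.
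The coderivation $e=d^2$ lowers weight and vanishes on $F_{n-1}+\Gamma_n$. By
$(*)$ it is a map $Q_n\to E_n$, and $de=ed^\circ$. Hence $d-eh$ is a
coderivation with
$$
(d-eh)^2=e-e(d^\circ h+hd^\circ)=0.
$$
We replace $d$ by $d-eh$ and continue.

Now let $c_n=0$ for $n\geq 3$. If $\pi d$ vanishes in lengths $\geq3$, then $e$
vanishes in lengths $\geq 4$ and $eh$ in lengths $\geq3$. By induction
$U(L)$ is a DG algebra. The condition on $\Gamma_2$ gives the classical
relations, including those for squares of odd elements. So there is a
filtered morphism $U^{cl}(L)\to U(L)$. The composition of the
surjection $Sym^*(L)\to gr\,U^{cl}(L)$ with the map to
$gr\,U(L)=Sym^*(L)$ is the identity, so this morphism is an isomorphism.

\bigskip\noindent
\textit{Proof of (ii) and (iii).} Extensions exist by Lemma 2, starting from
$\phi_1$ in order one. An extension of the identity is invertible, since it
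differs from the identity by a map lowering weight.

Given two extensions $f,g$ of $\phi$, we build a homotopy $H$ which lowers
weight and vanishes on $\Gamma$, starting with $H=0$ on $F_1$. Prolong it from
$F_{n-1}$ to an $(f,g)$-coderivation on $F_n$ with $\pi H=0$ on $B_n$. Then
$e=f-g-dH-Hd$ is an $(f,g)$-coderivation which lowers weight and vanishes on
$F_{n-1}+\Gamma_n$. Hence $e\in K_n(L,L')$, and $H+eh$ is the required
homotopy on $F_n$.

In (iii), filter both sides by weight. The associated graded map is
$\Omega\Gamma(L)\to\Omega BSym^*(L)$. Both of these algebras map
quasi-isomorphically, and compatibly, to $Sym^*(L)$, see Section 5.1.

\bigskip\noindent
\textit{Proof of (iv).} Define the dimension of a planar tree as the sum
of $(\textrm{arity}-2)$ over its vertices. Then $\nabla(m_n)$ is a combination of
pairs of trees of total dimension $n-2$. For $n\geq3$ each pair contains
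a vertex of arity at least three, so $m_n$ lowers weight. The operations
$m_1,m_2$ are the usual ones on a tensor product. Thus $d-d^\circ$ lowers weight.

It remains to compute $\pi d$ on $\Gamma_n(L\oplus L')$. Evaluate $m_n$ on
$a$ arguments from $L\otimes1$ and $b=n-a$ arguments from $1\otimes L'$, in any
order. By strict unitality the first tree contributes only if every input
of every vertex of arity at least three has one of the $a$ arguments
above it. Its dimension is then at most $\max(a-2,0)$. Similarly, the
second tree has dimension at most $\max(b-2,0)$. So the result is zero if
$a,b\geq1$ and $n\geq 3$. For $a=b=1$ we get the product of
$Sym^*(L\oplus L')$, which kills the corresponding part of $\Gamma_2$.

For $b=0$ we get the operation $(1\otimes\epsilon)\nabla(m_n)$ of $U(L)$, where
$\epsilon$ is the projection to the associative operad. The endomorphism
$(1\otimes\epsilon)\nabla$ fixes $m_2$ and, for degree reasons, multiplies each
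$m_n$ by a scalar. It commutes with the differential, so by induction all these
scalars equal one. The case $a=0$ is symmetric. Thus $\pi d=\pi\delta$ on
$\Gamma(L\oplus L')$. $\square$

\subsection{Universal enveloping: diagrams.}

Let $I$ be a small category and $J$ a subcategory containing all objects.
A \textit{diagram of shape $(I,J)$} is a functor $i\mapsto L_i$,
$u\mapsto\phi^u$ from $I$ to $L_\infty$-algebras and $L_\infty$-morphisms,
such that $\phi^z$ is strict for $z\in J$.

An \textit{$I$-module} is a functor from $I$ to $k$-modules. We call $(I,J)$
\textit{hereditary over $k$} if
$$
Ext^2_{I,J}(M,N)=0
$$
for all $I$-modules $M,N$ such that the values of $M$ are projective over
$k$. These relative $Ext$ groups are recalled in Section 5.2. If $J$ consists
of identities we omit it. For $k$ a field the condition then says that the
category of $I$-modules has global dimension at most one.

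For the next theorem let $k$ be a field of characteristic zero, and let
$U(L)$, $U(\phi)$ be those of \cite{Ba}. By Theorem 2 (i), (ii) in
\textit{loc. cit.}, $U(\phi)=\phi^\circ$ for strict $\phi$. By part (vi) of
that theorem the antipode, equal to $(-1)^n$ on $Sym^n(L)$, is a strict
morphism $U(L)\to U(L)^{op}$. Equivalently, $d$ commutes with the coalgebra
anti-involution $\theta$ which reverses a word of weight $n$ and
length $r$, with the Koszul sign, and multiplies it by $(-1)^{n-r}$.

Let $S$ range over the sets $[m]=\{1,\ldots,m\}$, $m\geq1$, and let $L^S$
be the product of copies of $L$ indexed by $S$. A map $\sigma:S\to S'$ gives a
strict morphism $\sigma^*:L^{S'}\to L^S$, natural for $L_\infty$-morphisms of
$L$. For $\sigma:[2]\to[1]$ the morphism $U(\sigma^*)$ is the coproduct
$\Delta:U(L)\to U(L\oplus L)$.

\begin{theorem}
Over a field of characteristic zero the following are equivalent.

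\medskip\noindent
(a) The pair $(I,J)$ is hereditary.

\medskip\noindent
(b) For every diagram of shape $(I,J)$ there are $A_\infty$-morphisms
$f^u:U(L_i)\to U(L_j)$, one for each arrow $u:i\to j$, such that
\begin{enumerate}
\item $f^{vu}=f^vf^u$ for all composable $u,v$;
\item $f^z=U(\phi^z)$ for $z\in J$;
\item $f^u$ is an extension of $\phi^u$, is $A_\infty$-homotopic to
$U(\phi^u)$, and has first component $Sym(\phi_1^u)$;
\item $f^u$ commutes with the antipode, i.e. $f^u\theta=\theta f^u$;
\item there are morphisms $f_S^u$ satisfying (i) - (iv) for the diagrams
$L_i^S$, with $f^u_{[1]}=f^u$, for which all $U(\sigma^*)$ are natural
transformations. In particular $f^u_{[2]}\Delta=\Delta f^u$.
\end{enumerate}

\noindent
(c) For every diagram of shape $(I,J)$ in which all $L_i$ have $\delta=0$,
there are $A_\infty$-morphisms $f^u$ which satisfy (i) and (ii) and induce the
same maps as $U(\phi^u)$ on the cohomology of the bar constructions.
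\end{theorem}
Clearly (b) implies (c).

\bigskip\noindent
\textit{Proof of (a) $\Rightarrow$ (b).} By induction on $n$ we construct
normalized extensions $f^u=(f^u_S)_S$ of order $n$ which satisfy (i),
(ii), (iv) and commute with all $U(\sigma^*)$. Part (iii) then follows from
Theorem 3 (ii) and Proposition 7. In order one take the first components.

Suppose the $f^u$ are given in order $n-1$, and take the prolongations
$\widehat f^u$ of Lemma 2. The involution $\theta$ is the identity on $\Gamma$,
preserves each $W_m$, and commutes with all maps $\phi^\circ$. Hence
$\theta\widehat f^u\theta$ is another normalized prolongation, and by
Lemma 2 (i) so is
$$
g^u=\frac12\big(\widehat f^u+\theta\widehat f^u\theta\big).
$$
It commutes with $\theta$. By Lemma 2 (iii) it commutes with all $U(\sigma^*)$,
and
\begin{equation}
g^{zuz'}=U(\phi^z)\,g^u\,U(\phi^{z'}),\qquad z,z'\in J.
\end{equation}

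Let $K(i,j)$ be the space of families $\kappa_S\in K_n(L_i^S,L_j^S)$ which are
natural in $S$ and commute with $\theta$. It is an $I$-bimodule under
\begin{equation}
v\cdot\kappa\cdot u=f^v\,\kappa\,(\phi^u)^\circ .
\end{equation}
Here $f^v$ acts on $E_n\subset F_{n-1}$, where it equals $(\phi^v)^\circ$ by
normalization. Both $g^vg^u$ and $g^{vu}$ prolong $f^{vu}$, so
$$
\omega(v,u)=g^vg^u-g^{vu}
$$
takes values in $K$. By (1) it is a cochain relative to $J$. Computing
$g^wg^vg^u$ in two ways with Lemma 2 (ii) gives
$$
w\cdot\omega(v,u)+\omega(w,vu)=\omega(w,v)\cdot u+\omega(wv,u).
$$
Thus $\omega$ is a cocycle.

We claim that $H^2(I,J;K)=0$. Let $Y(L)\subset Q_n(L)$ be the image of
the idempotent $hd^\circ$. It is natural in the complex $L$. We have
$Q_n=Y\oplus d^\circ Y$, and $d^\circ$ is injective on $Y$. So a chain map out of
$Q_n$ is the same as a graded linear map out of $Y$. Next, $E_n(L_j^S)$ is a
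direct summand, naturally in $j$ and $S$, of
$$
\bigoplus_{1\leq m<n}s(L_j^S)^{\otimes m}
=\bigoplus_{1\leq m<n}\big(s(L_j^{\otimes m})\big)^{Map([m],S)}.
$$
By the Yoneda lemma, maps $Y(L_i^S)\to N^{Map([m],S)}$ natural in $S$
correspond to linear maps $Y(L_i^{[m]})\to N$. Finally, $\theta$-invariants
form a direct summand. Therefore $K$ is a direct summand of the bimodule
$$
(i,j)\mapsto\prod_{1\leq m<n}\ \prod_{q\in\mathbb{Z}}
Hom_k\Big(Y(L_i^{[m]})^q,\ \big(s(L_j^{\otimes m})\big)^q\Big).
$$
The second cohomology of this bimodule is a product of groups $Ext^2_{I,J}$,
which vanish by (a). The claim follows.

So $\omega(v,u)=v\cdot\kappa(u)-\kappa(vu)+\kappa(v)\cdot u$ for a relative
1-cochain $\kappa$. Define $f^u$ in order $n$ as $g^u-\kappa(u)$. These maps
commute with $\theta$ and with all $U(\sigma^*)$. They satisfy (i) by
Lemma 2 (ii), and they still satisfy (1). The value on an
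identity arrow is idempotent and invertible, hence is the identity. Then (1)
gives (ii), and the induction step is complete.

\bigskip\noindent
\textit{Proof of (c) $\Rightarrow$ (a).} Let $M_0$ be an $I$-module. Let
$M_1=RM_0$ and $M_2=RM_1$ be its relative syzygies, see Section 5.2. Choose
relative cocycles $\alpha$, $\beta$ representing the canonical classes in
$Ext^1_{I,J}(M_0,M_1)$ and $Ext^1_{I,J}(M_1,M_2)$. We will show that the class of
$\beta$ is zero. By (6) this gives $Ext^1_{I,J}(M_1,N)=0$, and hence
$Ext^2_{I,J}(M_0,N)=0$, for all $N$.

\medskip\noindent
\textit{The diagram.} Let $e_1,e_2,e_3$ be labels subject to
$e_be_a=-e_ae_b$ and $e_ae_a=0$. Consider the $I$-module
$$
V=\bigoplus_{a=1}^3kx_a\ \oplus\ M_0\ \oplus\ \bigoplus_{a=1}^3M_1e_a\ \oplus\
\bigoplus_{a<b}M_2e_ae_b ,
$$
where each $kx_a$ is a constant module. Place $M_0$ in degree $104$. Give both
$x_a$ and $e_a$ the degree $108$, $116$, $132$ for $a=1,2,3$, respectively.
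These numbers are chosen for the following properties. The ten summands have
distinct degrees, all divisible by 4 and lying between $104$ and $352$, and
none has degree $\deg x_a+\deg x_b$.

Define $L_i$ by $sL_i=V(i)$, with $\delta=0$. For $u:i\to j$ let $\phi_1^u$ be
the action of $u$. For $m\in M_0(i)$ and $y\in M_1(i)$ put
\begin{align*}
\phi^u_2(x_a\otimes m+m\otimes x_a)&=\alpha(u)(m)\,e_a,\\
\phi^u_2(x_b\otimes ye_a+ye_a\otimes x_b)&=\beta(u)(y)\,e_be_a .
\end{align*}
Let $\phi_2^u$ vanish on the remaining summands of $\Gamma_2$, and let
$\phi^u_n=0$ for $n\geq3$. As $V$ is even, $\Gamma$ is the coalgebra of symmetric
tensors, so these components define a morphism $C(L_i)\to C(L_j)$.

The second component of $\phi^v\phi^u$ is $\phi_2^{vu}$ by the cocycle
conditions. The third one can be nonzero only on the sum of the distinct
permutations of a tensor $x_a\otimes x_b\otimes m$. There it is
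$\beta(v)\alpha(u)(m)$ multiplied by $e_ae_b+e_be_a$, or by $e_ae_a$ if $a=b$, so
it vanishes. The fourth one, $\phi_2^v(\phi_2^u\otimes\phi_2^u)$, vanishes
because $\phi_2^v$ needs some $x_a$ as an argument. There are no further
components. Relative 1-cocycles vanish on $J$, so we have a diagram of shape
$(I,J)$.

\medskip\noindent
\textit{The relations.} Let $f^u$ be as in (c). Since $U(\phi^u)$ extends
$\phi^u$, the difference $f^u-\phi^u$ maps $\Gamma(L_i)$ to coboundaries.

The degree of a word of weight $n$ and length $r$ is $n-r$ plus the
sum of the degrees in $V$ of its $n$ factors. In degrees $\leq352$ we have
$n\leq 3$, so $0\leq n-r\leq 2$. Hence in degrees $\leq 352$ divisible by 4 all
words have their letters in $V$, and there are no nonzero coboundaries.
In these degrees, therefore, the components of $f^u$ map $V^{\otimes r}$ to $V$,
and $f^u=\phi^u$ on $\Gamma$.

In particular $f_1^u=u$ on $V$. For $a\neq b$ the
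degrees force $f_2^u(x_a\otimes x_b)=0$ and
\begin{align*}
f_2^u(x_a\otimes m)&=\alpha_a(u)(m)\,e_a, &
f_2^u(x_b\otimes ye_a)&=\beta_{ba}(u)(y)\,e_be_a,\\
f_2^u(m\otimes x_a)&=\alpha'_a(u)(m)\,e_a, &
f_2^u(ye_a\otimes x_b)&=\beta'_{ba}(u)(y)\,e_be_a,
\end{align*}
for some cochains with $\alpha_a+\alpha_a'=\alpha$ and
$\beta_{ba}+\beta_{ba}'=\beta$. Condition (i) gives
\begin{align*}
f_2^{vu}&=vf_2^u+f_2^vu^{\otimes2},\\
f_3^{vu}&=vf_3^u+f_3^vu^{\otimes 3}+f_2^v(f_2^u\otimes u+u\otimes f_2^u),
\end{align*}
and by (ii) both $f_2$ and $f_3$ vanish on $J$. So the four families above are
relative cocycles, $f_3$ is a relative cochain, and the last term of the second
equation is a relative coboundary. Evaluate that term on
$x_b\otimes x_a\otimes m$, on $m\otimes x_a\otimes x_b$ and on
$x_a\otimes m\otimes x_b$. Passing to classes, we obtain in
$Ext^2_{I,J}(M_0,M_2)$
\begin{equation}
\beta_{ba}\alpha_a=0,\qquad \beta'_{ba}\alpha'_a=0,\qquad
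\beta'_{ba}\alpha_a=\beta_{ab}\alpha'_b\qquad(a\neq b).
\end{equation}

\medskip\noindent
\textit{The conclusion.} The first and the third relations give
\begin{equation}
\beta\alpha_a=\beta'_{ba}\alpha_a=\beta_{ab}\alpha'_b=\beta_{ab}\alpha .
\end{equation}
By (6) we can write $\alpha_a=t_a\alpha$ for some endomorphisms $t_a$ of $M_1$,
and right multiplication by $\alpha$ is injective on $Ext^1_{I,J}(M_1,M_2)$.
So (4) implies $\beta_{ab}=\beta t_a$. Cancelling $\alpha$ in the first two
relations of (3) now gives $\beta t_bt_a=0$ and $\beta(1-t_b)(1-t_a)=0$.
That is,
\begin{equation}
\beta t_bt_a=0,\qquad \beta=\beta t_a+\beta t_b\qquad (a\neq b).
\end{equation}
Therefore $\beta t_1=(\beta t_2+\beta t_3)t_1=0$. In the same way
$\beta t_2=0$, and so $\beta=\beta t_1+\beta t_2=0$. $\square$

\bigskip
For trivial $J$ the criterion holds over every ring.

\begin{theorem}
Let $k$ be a commutative ring. A small category $I$ is hereditary over $k$ if and
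only if for every diagram of shape $I$ there are envelopings $U(L_i)$ and
extensions $f^u$ of $\phi^u$ which form a functor. In this case the envelopings
can be prescribed arbitrarily.
\end{theorem}
\textit{Proof.} Suppose that such functors exist, and let $M_0$ have projective
values. Then so do $M_1$ and $M_2$, and the diagram in the preceding proof is
defined over $k$. That proof involves no division, and uses only (i), (ii) and
the fact that $f^u-\phi^u$ maps $\Gamma$ to coboundaries. Hence
$Ext^2_I(M_0,N)=0$ for all $N$.

Conversely, let $I$ be hereditary and fix the envelopings. Suppose a functor is
given in order $n-1$, and choose any prolongations $g^u$. Put
$K(i,j)=K_n(L_i,L_j)$, with the bimodule structure (2). As before,
$\omega(v,u)=g^vg^u-g^{vu}$ is a 2-cocycle, and the functor can be prolonged if
$\omega$ is a coboundary. It remains to prove $H^2(I;K)=0$. This needs a new
argument, as $h$ is no longer natural.

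View $Q=Q_n(L_i)$ and $E=E_n(L_i)$ as objects of the abelian category
$\mathcal{A}$ of complexes of $I$-modules, with arrows acting by $(\phi^u)^\circ$
and $f^u$, respectively. By Theorem 1 each value of $Q$ is a contractible
complex of projective modules, hence a projective object among complexes of
$k$-modules. So the standard resolution $T^{\bullet+1}Q\to Q$ of Section 5.2 is
a projective resolution in $\mathcal{A}$, and
$$
H^2(I;K)=Ext^2_{\mathcal{A}}(Q,E).
$$

Consider the exact sequence $0\to RQ\to TQ\to Q\to0$. Since $R$ is an exact
functor, $RQ$ is acyclic and its cocycles are $RZ^q$, where $Z^q$ are the cocycles
of $Q$. Each $Z^q$ has projective values. By heredity and (6), $RZ^q$ is a
projective $I$-module. An acyclic complex with projective cocycles is a direct
sum of complexes $P\stackrel{1}\to P$ with $P$ projective, so it is projective in
$\mathcal{A}$. Thus $Q$ has projective dimension at most one, and $H^2(I;K)=0$.
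$\square$

\subsection{Universal enveloping: strict morphisms.}

The pair $(I,I)$ is always hereditary. The next result therefore shows that
the presence of $J$ in Theorem 4 requires rational coefficients.

\begin{theorem}
Envelopings and extensions can be chosen to form a functor on the category of
$L_\infty$-algebras over $k$ and strict morphisms if and only if
$k\supset\mathbb{Q}$. If a prime $p$ is not invertible in $k$, there is a strict
action of $\mathbb{Z}/p$ on an $L_\infty$-algebra of rank $2p+1$ which does not
lift to an action by extensions.
\end{theorem}
\textit{Proof.} If $k\supset\mathbb{Q}$, then $pr$ and $h$ are natural. So the
differential built in Theorem 3 (i) commutes with $\phi^\circ$ for strict $\phi$,
and $\phi\mapsto\phi^\circ$ is the required functor.

Now let $n=2p$. Let $sL$ have a basis $v_1,\ldots,v_n,y$ with $\deg v_a=2n$ and
$\deg y=2n^2+1$. Let $c_n$ send a tensor to $y$ times its coefficient at
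$v_1\otimes\ldots\otimes v_n$, and let the other components vanish. Thus $C(L)$ is
dual to the Koszul complex of the product of $n$ variables. Let
$G\subset\Sigma_n$ be generated by a product of two disjoint $p$-cycles. It acts
on $L$ strictly, permuting the $v_a$ and fixing $y$. Suppose that this lifts to
an action by extensions on some enveloping.

Consider the words of weight $n$ in which every $v_a$ occurs exactly once. Let
$X^0$ and $X^1$ be spanned by those of length $n$ and $n-1$, respectively. Their
degrees are $2n^2$ and $2n^2+1$. The only word of weight less than $n$ in these
two degrees is $[y]$. Hence $G$ acts on $X^0$ by permuting words, and it preserves
$X=X^1\oplus k[y]$. It fixes $[y]$ and acts on $X/k[y]=X^1$ by signed
permutations. For the same reason $d$ restricts to an equivariant map $X^0\to X$.

A nontrivial permutation which fixes a word of $X^1$ up to sign is a
transposition, and $G$ contains none. So $X/k[y]$ is a free $kG$-module, and there
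is an invariant functional $\lambda:X\to k$ with $\lambda[y]=1$. The sum $\gamma$
of all words of $X^0$ lies in $\Gamma_n$, so $d\gamma=\delta\gamma=[y]$. As $G$
permutes these words freely, $\gamma=\sum_{g\in G}g\xi$ for some $\xi\in X^0$.
We conclude that $1=\lambda d\gamma=p\,\lambda d\xi$, so $p$ is invertible.
$\square$

\subsection{An example: groups acting on trees.}

Theorem 2 (iv) of \cite{Ba} gives a functor when $I$ is obtained from $J$ by
adjoining arrows, subject to relations with at most one new arrow on each side.
The relation $u^2=1$ is already outside its range.

A group $G$ is hereditary over $k$ exactly when $cd_k\,G\leq1$. By Dunwoody's
theorem \cite{Du} this means that $G$ acts on a tree with finite vertex
stabilizers whose orders are invertible in $k$. According to Theorem 5, these are
precisely the groups all of whose actions by $L_\infty$-automorphisms extend to the
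enveloping. Over $\mathbb{Z}$ they are the free groups. Over $\mathbb{Q}$ they
include all finite groups and $SL_2(\mathbb{Z})$, but not $\mathbb{Z}^2$.

For a relative example let $k$ be a field of characteristic zero. Let $G$ act on a
tree without inversions, and let a subgroup $H$ fix a vertex. Suppose that every
vertex stabilizer has a subgroup of finite index which is conjugate into $H$.
Then $(G,H)$ is hereditary. Indeed, for any $G$-module $M$ the exact sequence
$$
0\to k[\textrm{edges}]\otimes M\to k[\textrm{vertices}]\otimes M\to M\to0
$$
splits over $H$. By averaging over finite sets of cosets, its first two terms are
direct summands of modules induced from $H$. The Bruhat-Tits tree,
cf. \cite{Se}, thus shows that Theorem 4 (b) applies to every action of
$SL_2(\mathbb{Q}_p)$ in which $SL_2(\mathbb{Z}_p)$ acts strictly.

Finally, the commutative square is never hereditary. The modules $k$ supported at
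its initial and at its terminal vertex have $Ext^2=k$. So no choice of contracting
homotopy in \cite{Ba} makes $U$ a functor on all $L_\infty$-morphisms.

\section{A homotopy on the bar construction}

\subsection{Proof of Theorem 1.}

By Section 5.1 the complex $(B_n,\mu)$ has cohomology $\Gamma_n$, concentrated in
length $n$. Writing $B_n^{(r)}$ for the part of length $r$, we get an exact sequence
$$
0\to\Gamma_n\to B_n^{(n)}\to B_n^{(n-1)}\to\ldots\to B_n^{(1)}\to0 .
$$
All $B_n^{(r)}$ are projective, so it splits. This gives the complement, and a
homotopy $h_0$ on $Q_n$ which increases length by one and satisfies
$\mu h_0+h_0\mu=1$. The operator $\ell$ preserves length and anticommutes with
$\mu$, so it preserves $\Gamma_n$. We have
$$
d^\circ h_0+h_0d^\circ=1+\nu,\qquad \nu=\ell h_0+h_0\ell .
$$
The operator $\nu$ commutes with $d^\circ$, and is nilpotent since it increases
length. So we can take $h=h_0(1+\nu)^{-1}$.

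Now let $k\supset\mathbb{Q}$. The composition of $\overline\Delta$ with the product
equals $2^n-2$ on $Sym^n(L)$. Hence $\mu$ maps the length two part of $W_n$
isomorphically onto its length one part. It follows that $W_n\cap\Gamma_n=0$, and
that $Q_n$ is $\mu$-acyclic for the larger $D_n$ as well.

For either choice, $D_n\subset B_n$ is obtained by applying
$(\cdot)\otimes_{\mathbb{Q}[\Sigma_n]}L^{\otimes n}$ to an inclusion of finite
complexes of $\mathbb{Q}[\Sigma_n]$-modules which do not depend on $L$. Their
grading gives the length and their differential gives $\mu$. By Maschke's theorem
there are an equivariant graded complement and an equivariant contraction of the
quotient. They induce a natural complement and a natural $h$ which anticommutes
with $\ell$. This is the same use of equivariance as in Section 3.2 of \cite{Ba}.
$\square$

\subsection{Relation with the perturbation formulas.}

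\begin{prop}
Over a field of characteristic zero, the algebra $U(L)$ of \cite{Ba} is a
normalized enveloping, and $U(\phi)$ is an extension of $\phi$.
\end{prop}
\textit{Proof.} We recall the construction from Section 2.3 of \cite{Ba}. It starts
from a natural, weight preserving contraction of $\Omega\Gamma(L)$ onto $Sym^*(L)$.
The projection is multiplicative, the embedding $g$ is the symmetrization, and the
homotopy vanishes on the generators $s^{-1}\Gamma(L)$. This induces a contraction
$(F^\circ,G^\circ,H^\circ)$ of tensor coalgebras with
$$
F^\circ G^\circ=1,\qquad F^\circ H^\circ=0,\qquad H^\circ G^\circ=0 .
$$
One perturbs it by $t=t_\mu+t_L$. Here $t_\mu$ encodes the product of
$\Omega\Gamma(L)$, and $t_L$ encodes the $c_n$ with $n\geq2$. With
$X=\sum_{j\geq0}(-tH^\circ)^jt$, the perturbed contraction is
$$
F=F^\circ(1-XH^\circ),\qquad G=(1-H^\circ X)G^\circ,\qquad
H=(1-H^\circ X)H^\circ,
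$$
and one sets $d=\ell+F^\circ XG^\circ$ and $U(\phi)=F\,B\Omega(\phi)\,G$.

The operator $t_L$ lowers weight. Also $F^\circ t_\mu=\mu F^\circ$, so
$F^\circ t_\mu H^\circ=0$. Hence $d-d^\circ$ lowers weight. For $a\in Sym^n(L)$
the product of the two factors of $(g\otimes g)\overline\Delta(a)$ is
$(2^n-2)g(a)$. Since $t_LG^\circ=0$, this gives $tG^\circ=G^\circ\mu$ on $W_n$.
From $H^\circ G^\circ=0$ we get $d=d^\circ$ there.

The canonical DG coalgebra morphism $\eta:C(L)\to B\Omega C(L)$ takes values in words
whose letters are generators. So $H^\circ\eta=0$, and $F\eta=F^\circ\eta$ is the
inclusion $\Gamma(L)\subset B(L)$. It is a chain map, so $d=\delta$ on $\Gamma(L)$.
Moreover $H\eta=0$, whence $GF\eta=\eta$ and
$$
U(\phi)F\eta=F\,B\Omega(\phi)\,\eta=F\eta\,\phi .
$$
Finally, the weight preserving part of $U(\phi)$ is obtained by discarding all
$c_n$ and $\phi_n$ with $n\geq2$. It is therefore $U$ of a strict morphism of
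abelian algebras, which is $\phi^\circ$. $\square$

\section{Further questions}

\begin{itemize}

\item Theorems 4 and 5 concern all diagrams of a given shape. For infinite $I$
the diagram used to prove necessity usually has infinite rank. Which groups have
the extension property for all finite dimensional $L_\infty$-algebras?

\item Over any ring, Theorem 3 (ii) and (iv) give a coproduct
$U(L)\to U(L)\otimes_\nabla U(L)$ as an $A_\infty$-morphism. Can it be made natural
on hereditary diagrams? Our proof of Theorem 4 (v) uses that $Sym^m$ is a direct
summand of the tensor power, so it needs characteristic zero.

\item Over a field of characteristic $p$, for which $I$ do all diagrams of
\textit{strict} morphisms lift? Theorems 5 and 6 give a sufficient condition and a
counterexample, but no criterion.

\end{itemize}

\section{Appendix}

\subsection{Koszul property of the symmetric algebra.}

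Suppose first that $L$ has zero differential. Then the inclusion
$\Gamma(L)\subset(B(L),\mu)$ and the projection $\Omega\Gamma(L)\to Sym^*(L)$ are
quasi-isomorphisms. Over a field this is the Koszul property of a tensor product of
polynomial and exterior algebras, cf. \cite{Pr}, \cite{PP}. For free
$\mathbb{Z}$-modules of finite rank it follows by universal coefficients, weight by
weight. Base change, filtered colimits and retracts give all projective $k$-modules.

When $L$ has a differential, the projection remains a quasi-isomorphism, by the
finite filtration by length in each weight. The map $\Omega BA\to A$ is a
quasi-isomorphism for $A=Sym^*(L)$, being the usual bar-cobar resolution.

\subsection{Relative cohomology of categories.}

The following is Hochschild's relative homological algebra \cite{Ho}, for rings with
several objects, cf. \cite{Mi}. An \textit{$I$-bimodule} is a family of $k$-modules
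$K(i,j)$, contravariant in $i$ and covariant in $j$. An $r$-cochain assigns an element
$c(u_r,\ldots,u_1)\in K(i_0,i_r)$ to each chain of arrows $i_0\to\ldots\to i_r$. It is
\textit{relative to $J$} if for all $z\in J$
\begin{gather*}
c(zu_r,\ldots)=z\cdot c(u_r,\ldots),\qquad
c(\ldots,u_1z)=c(\ldots,u_1)\cdot z,\\
c(\ldots,vz,u,\ldots)=c(\ldots,v,zu,\ldots).
\end{gather*}
For $r=0$ one asks that $z\cdot c_i=c_j\cdot z$ for $z:i\to j$. Relative cochains with
the Hochschild differential compute $H^*(I,J;K)$. A 1-cocycle is relative if and only
if it vanishes on $J$. For $K(i,j)=Hom_k(M(i),N(j))$ this cohomology is denoted by
$Ext^*_{I,J}(M,N)$, and composition of cochains gives its product.

Let $TM=kI\otimes_{kJ}M$ be the module induced from the restriction of $M$ to $J$.
Let $RM$ be the kernel of the action map $TM\to M$, which splits over $J$. The
relative cochain complex is $Hom_I(T^{\bullet+1}M,N)$, where
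$T^{\bullet+1}M\to M$ is the standard resolution. Short exact sequences which
split over $J$ give long exact sequences. The groups $Ext^{>0}_{I,J}(P,N)$ vanish if
$P$ is a direct summand of a module induced from $J$.

Let $\alpha\in Ext^1_{I,J}(M,RM)$ be the class of $0\to RM\to TM\to M\to0$. It
follows that the map
\begin{equation}
Ext^r_{I,J}(RM,N)\to Ext^{r+1}_{I,J}(M,N),\qquad \xi\mapsto\xi\alpha,
\end{equation}
is surjective for $r=0$ and bijective for $r\geq1$.

If $J$ consists of identities, then $TM(j)=\bigoplus_{i\to j}M(i)$. In this case $T$
and $R$ are exact and preserve modules with projective values. For such $M$ the
standard resolution is projective, so $Ext^*_I(M,N)$ is the ordinary $Ext$ of
$I$-modules.

\end{document}
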